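\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\kk}{\mathfrak{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Conn}{\mathcal{C}}
\newcommand{\Gau}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Neu}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Hol}{\mathrm{Hol}^0}
\newcommand{\bM}{\partial M}

\begin{document}

\title{A Short Proof of the Density of the Coulomb Holonomy over Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gryc showed that, under Dirichlet boundary conditions, the values of the curvature of the Coulomb connection at one point never span a dense subspace of the gauge algebra. For a product bundle over a bounded Euclidean domain, he also showed that the values at the flat connection and their first commutators span the whole smooth gauge algebra, so that the restricted holonomy group is dense in the identity component of the gauge group. We give short, self-contained proofs of both theorems. The second comes down to the Leibniz rule and the factorization $r^3=r\cdot r^2$, where $r$ is the distance to the boundary. The argument works over any compact oriented Riemannian manifold all of whose components have boundary. A localized version gives density of the holonomy group for nontrivial bundles as well.
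\end{abstract}

\section{Introduction}

The configuration space of Yang--Mills theory is the quotient of a space of connections $\Conn$ by a gauge group $\Gau$. The bundle $\Conn\to\Conn/\Gau$ carries the Coulomb connection, whose horizontal spaces are orthogonal to the gauge orbits. Its holonomy is one measure of the difficulty of fixing a gauge, known as the Gribov ambiguity (see \cite{Gribov}, \cite{Singer}).

Narasimhan and Ramadas \cite{NR} proved that for $S^3\times SU(2)\to S^3$ the restricted holonomy group is dense in the identity component of the gauge group. They did so by finding one connection at which the curvature values span a dense subspace of the gauge algebra.

Gryc \cite{Gryc}, extending the three-dimensional results of his thesis \cite{Thesis}, treated a compact base $M$ of dimension $n\ge2$ with boundary, under the Dirichlet conditions of Marini \cite{Ma}. The structure group $K$ is compact and semisimple. Connections have Sobolev class $k$, an integer greater than $n/2+1$, and agree tangentially on $\bM$ with a smooth connection $A_0$. Write $\Lc_A$ for the span of the curvature values at $A$. Gryc's first theorem says that no connection can play the role it had in \cite{NR}.

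\begin{theorem*}
For every $A\in\Conn$, the formula
\[
T_A\xi=\big(d_A\Delta_A\xi(\nu)+2(n-1)H\Delta_A\xi\big)\big|_{\bM}
\]
defines a bounded nonzero operator $\mathrm{Lie}(\Gau)\to H^{k-5/2}(\kk_P|_{\bM})$ that vanishes on $\Lc_A$. Here $\nu$ is the inward unit normal and $H$ is the mean curvature of $\bM$. In particular, $\Lc_A$ is not dense in $\mathrm{Lie}(\Gau)$.
\end{theorem*}

We prove this as Theorem~\ref{negative} in Section~\ref{image}. His main theorem says that one round of commutators makes up the deficit.

\begin{theorem*}
Let $P=M\times K$ and let $A_0$ be the flat product connection. Every smooth element of $\mathrm{Lie}(\Gau)$ lies in $\Lc_0+[\Lc_0,\Lc_0]$, and the restricted holonomy group at $A_0$ is dense in the identity component of $\Gau$.
\end{theorem*}

We prove this as Lemma~\ref{generate} and Theorem~\ref{main} in Section~\ref{generation}. In \cite{Gryc} it is obtained when $M$ is the closure of a smooth bounded open subset of $\mathbb{R}^n$. Our proof does not need that restriction.

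The only earlier proof we know is the one in \cite{Gryc}, \cite{Thesis}, and we keep its plan: first show that the smooth part of $\ker T_0$ lies in $\Lc_0$, then reach every smooth value of $T_0$ with commutators. Building horizontal vectors from coexact forms and constant elements of $\kk$ is also Gryc's idea. What changes is how the two steps are carried out.

For the first step, Gryc constructs potentials by integration on cubes in specially adapted coordinates, treats interior cubes separately, and patches with a special partition of unity. We use one global algebraic identity, \eqref{leibniz} below. It is borrowed from the theory of Dirichlet forms, where it underlies the definition of energy measures \cite[\S3.2]{FOT}. For the second step, Gryc derives a formula for $T_0$ of a commutator and applies the strong maximum principle and the Hopf lemma. We need only that $T_0$ is of third order: a commutator of elements vanishing to orders one and two on $\bM$ supplies any desired third-order term.

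The passage from curvature to holonomy is due to \cite{NR} and is quoted from there in \cite{Gryc}. We include a direct proof. Section~\ref{general}, which the two theorems do not depend on, extends the density statement to all bundles and all $A_0$.

\section{Background and Notation}

\subsection{The Geometric Setting}

Throughout, $M$ is a compact oriented Riemannian manifold of dimension $n\ge2$, each component of which has nonempty boundary. Fix a smooth function $r$ on $M$ that equals the distance to $\bM$ near $\bM$, and let $N=\operatorname{grad}r$. Near the boundary $|N|=1$ and $\nabla_NN=0$, and $\nu=N|_{\bM}$. With the sign convention of \cite{Gryc}, the mean curvature is given by
\[
h:=(n-1)H=\sum_{i=1}^{n-1}\langle\nabla_{e_i}N,e_i\rangle ,
\]
where $e_1,\dots,e_{n-1}$ is an orthonormal basis tangent to $\bM$.

Let $K$ be a nontrivial compact connected semisimple group of isometries of $V=\mathbb{R}^m$ or $\mathbb{C}^m$. Since $\kk=[\kk,\kk]$, we may fix a basis of its Lie algebra $\kk$ consisting of commutators $[a_i,b_i]$. Let $P\to M$ be a principal $K$-bundle, and let $K_P,\kk_P\subset\mathrm{End}(V)_P$ be the bundles associated by conjugation.

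For $\kk_P$-valued $1$-forms put $[\alpha\cdot\beta]=\sum_j[\alpha(e_j),\beta(e_j)]$, summed over an orthonormal basis of the tangent space of $M$. This product is antisymmetric, and for any connection $A$,
\begin{equation}\label{shift}
d_{A+\eta}\xi=d_A\xi+[\eta,\xi],\qquad d_{A+\eta}^*\alpha=d_A^*\alpha-[\eta\cdot\alpha].
\end{equation}

\subsection{Dirichlet Conditions and the Green Operator}

Fix an integer $k>n/2+1$. Then $k\ge3$, the space $H^{k-1}$ is closed under multiplication, and $H^k\subset C^1$ (see \cite{Palais}). A form satisfies the \emph{Dirichlet condition} if its pullback to $\bM$ is zero. Fix a smooth connection $A_0$ and set
\[
\Conn=A_0+H^k_{Dir}(T^*M\otimes\kk_P),\qquad
\Gau=\{g\in H^{k+1}(K_P):g|_{\bM}=1\}.
\]
The group $\Gau$ acts by $\nabla_{A\cdot g}=g^{-1}\circ\nabla_A\circ g$. It is a closed subgroup of the units of the Banach algebra $\mathcal{B}=H^{k+1}(\mathrm{End}(V)_P)$, with Lie algebra $\g=H^{k+1}_{Dir}(\kk_P)$. If $g\in\Gau$ is close to $1$, the power series $\log g$ lies in $\g$, as one checks pointwise. Hence $\exp\g$ generates the identity component $\Gau_0$. We write $\g^\infty$ for the smooth elements of $\g$.

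For each $A\in\Conn$, the Laplacian $\Delta_A=d_A^*d_A:\g\to H^{k-1}(\kk_P)$ is an isomorphism. It is injective because $\Delta_A\xi=0$ gives $d_A\xi=0$, so that $|\xi|$ is locally constant and hence zero. For $A_0$ the claim is then the classical solution of the Dirichlet problem. By \eqref{shift}, $\Delta_A-\Delta_{A_0}$ is bounded from $H^k$ to $H^{k-1}$ and so is compact on $\g$. Thus $\Delta_A$ has index zero, and the claim follows.

The \emph{Green operator} $G_A=\Delta_A^{-1}$ is smooth in $A$, since $\Delta_A$ is polynomial in $A$. By elliptic regularity $G_{A_0}$ maps smooth sections into $\g^\infty$, so $\g^\infty$ is dense in $\g$.

\section{The Coulomb Connection and Its Holonomy}

The theorems are statements about the principal bundle $\Conn\to\Conn/\Gau$ (for this framework see \cite{MV}, \cite{Thesis}). Its Coulomb connection has connection form $\omega_A=G_Ad_A^*$ and horizontal spaces
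\[
H_A=\{\alpha\in H^k_{Dir}(T^*M\otimes\kk_P):d_A^*\alpha=0\}.
\]
For $\alpha,\beta\in H_A$, equation \eqref{shift} gives $\omega_{A+s\alpha}(\beta)=-sG_{A+s\alpha}[\alpha\cdot\beta]$. Differentiating at $s=0$ and antisymmetrizing, we recover the curvature formula of \cite{NR}:
\begin{equation}\label{curv}
\Rc_A(\alpha,\beta)=-2G_A[\alpha\cdot\beta].
\end{equation}
Let $\Lc_A$ be the span of these values. For a subspace $S\subset\g$, we write $[S,S]$ for the span of the commutators of its elements.

The \emph{restricted holonomy group} $\Hol(A)$ consists of those $g\in\Gau$ for which $A$ can be joined to $A\cdot g$ by a piecewise smooth horizontal path that projects to a null-homotopic loop. Lifting the homotopy shows that $\Hol(A)\subset\Gau_0$.

\subsection{The Image of the Curvature}\label{image}

Define $B_A\psi=(d_A\psi(\nu)+2h\psi)|_{\bM}$, so that $T_A=B_A\Delta_A$.

\begin{lemma}\label{robin}
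If $A\in\Conn$ and $\alpha,\beta\in H_A$, then $B_A[\alpha\cdot\beta]=0$.
\end{lemma}

\begin{proof}
Let $\nabla$ denote $\nabla_A$ coupled to the Levi-Civita connection. Near $\bM$ write $\alpha=\alpha_N\,dr+\alpha'$ with $\alpha_N=\alpha(N)$, and likewise for $\beta$. All these terms are $C^1$. The Dirichlet condition says that $\alpha'$ vanishes at every boundary point, so its tangential derivatives vanish there too. Using $\nabla_NN=0$, we get on $\bM$
\[
0=-d_A^*\alpha=(\nabla_N\alpha)(N)+\sum_{i<n}\big(\nabla_{e_i}(\alpha_N\,dr)\big)(e_i)=\nabla_\nu\alpha_N+h\alpha_N .
\]
The same holds for $\beta_N$. Now $[\alpha\cdot\beta]=[\alpha_N,\beta_N]+[\alpha'\cdot\beta']$, and the last term vanishes on $\bM$ together with its first derivatives. Therefore $\nabla_\nu[\alpha\cdot\beta]=-2h[\alpha_N,\beta_N]=-2h[\alpha\cdot\beta]$ on $\bM$.
\end{proof}

\begin{theorem}\label{negative}
For every $A\in\Conn$, the operator $T_A:\g\to H^{k-5/2}(\kk_P|_{\bM})$ is bounded and nonzero, and $\Lc_A\subset\ker T_A$. Hence $\Lc_A$ is not dense in $\g$.
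\end{theorem}

\begin{proof}
Boundedness follows from the trace theorem, since $d_A\Delta_A$ maps $\g$ boundedly to $H^{k-2}$ and $k-2\ge1$. The operator is nonzero because $T_AG_A(r\phi)=\phi|_{\bM}$ for every smooth section $\phi$. The inclusion follows from \eqref{curv} and Lemma~\ref{robin}.
\end{proof}

\subsection{The Smooth Kernel of $T_0$}\label{kernelsec}

In this subsection and the next, $P=M\times K$ and $A_0$ is the product connection, indicated by the subscript $0$. Sections of $\kk_P$ are now $\kk$-valued functions. Put $S=\g^\infty\cap\ker T_0$.

\begin{lemma}\label{kernel}
$S=\Lc_0\cap\g^\infty$.
\end{lemma}

\begin{proof}
By Theorem~\ref{negative}, we need only show $S\subset\Lc_0$. If $\xi\in S$, then $\psi=\Delta_0\xi$ is smooth and $B_0\psi=0$. By \eqref{curv}, it suffices to write $\psi$ as a finite sum of products $[\alpha\cdot\beta]$ with $\alpha,\beta\in H_0$.

Let $\Neu$ be the algebra of smooth real functions $f$ on $M$ with $\partial_\nu f=0$. For $f_1,\dots,f_{n-1}\in\Neu$, consider the $1$-form
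\begin{equation}\label{X}
X=*(df_1\wedge\dots\wedge df_{n-1}).
\end{equation}
It is coclosed. On $\bM$ each $df_i$ is orthogonal to $dr$, so $X$ is a multiple of $dr$ there. Thus $Xa\in H_0$ for every $a\in\kk$.

Hold $f_2,\dots,f_{n-1}$ fixed (there are none if $n=2$), and write $X_f$ for the form \eqref{X} with $f_1=f$. For $u,f\in\Neu$ we have $X_{uf}=uX_f+fX_u$ and $X_{f^2}=2fX_f$. Consequently, for $a,b\in\kk$,
\begin{equation}\label{leibniz}
u\,|X_f|^2\,[a,b]=[X_{uf}a\cdot X_fb]-\tfrac12[X_ua\cdot X_{f^2}b].
\end{equation}

At each point of $M$ some form \eqref{X} is nonzero. At an interior point, take cut-off coordinate functions for the $f_i$. At a boundary point, take cut-off coordinate functions on $\bM$, extend them to be constant along normal geodesics, and cut off in $r$. By compactness there are finitely many forms $X^j$ of type \eqref{X} with
\[
q=\sum_j|X^j|^2>0\quad\text{on }M.
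\]
Lemma~\ref{robin}, applied to $X^ja_1$ and $X^jb_1$, gives $\partial_\nu q=-2hq$.

Now expand $\psi=\sum_i\psi_i[a_i,b_i]$. Each $\psi_i$ also satisfies $\partial_\nu\psi_i=-2h\psi_i$, so $u_i=\psi_i/q$ belongs to $\Neu$. Then
\[
\psi=\sum_{i,j}u_i\,|X^j|^2\,[a_i,b_i],
\]
and \eqref{leibniz} puts each term in the required form.
\end{proof}

\subsection{Generating the Gauge Algebra and the Gauge Group}\label{generation}

Below, $O(r^j)$ denotes $r^j$ times a smooth section. For smooth $\phi$ we have $\Delta_0(r^3\phi)=-6r\phi+O(r^2)$ near $\bM$, and therefore
\begin{equation}\label{cubic}
T_0(r^3\phi)=-6\phi|_{\bM}.
\end{equation}

\begin{lemma}\label{generate}
$\g^\infty=S+[S,S]$. In particular, $\g^\infty\subset\Lc_0+[\Lc_0,\Lc_0]$.
\end{lemma}

\begin{proof}
By \eqref{cubic}, any $\zeta\in\g^\infty$ can be moved into $S$ by adding a term $O(r^3)$, namely $r^3$ times a smooth extension of $\frac16T_0\zeta$.

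Let $\xi\in\g^\infty$, and extend $-\frac16T_0\xi$ to a smooth function $\phi=\sum_i w_i[a_i,b_i]$ on $M$. By the preceding remark, $S$ contains elements
\[
\sigma_i=ra_i+O(r^3),\qquad \tau_i=r^2w_ib_i+O(r^3).
\]
Then $\sum_i[\sigma_i,\tau_i]=r^3\phi+O(r^4)$, so $T_0\sum_i[\sigma_i,\tau_i]=T_0\xi$ by \eqref{cubic}. Hence $\xi-\sum_i[\sigma_i,\tau_i]\in S$. The second assertion follows from Lemma~\ref{kernel}.
\end{proof}

It remains to pass from the algebra to the group. The next lemma holds for any $P$ and $A_0$. The first half of its proof is the classical argument for closed subgroups of a Banach--Lie group (compare \cite{AN}).

\begin{lemma}\label{holonomy}
For $A\in\Conn$, let $\Gamma$ be the closure of $\Hol(A)$ in $\Gau$. Then
\[
\h_A=\{\xi\in\g: e^{t\xi}\in\Gamma\text{ for all }t\in\mathbb{R}\}
\]
is a closed Lie subalgebra of $\g$ containing $\Lc_A$.
\end{lemma}

\begin{proof}
We compute in $\mathcal{B}$. The set $\h_A$ is clearly closed and stable under scalar multiplication. Suppose that $\xi\in\g$ and that $\Gamma$ contains elements $g_s=1+s\xi+o(s)$ as $s\downarrow0$. For $t>0$,
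\[
(g_{t/j})^j=\exp(j\log g_{t/j})\longrightarrow e^{t\xi}\qquad(j\to\infty).
\]
Since $\Gamma$ is a closed group, $\xi\in\h_A$. Applying this criterion to $e^{s\xi}e^{s\eta}$ and to $e^{\sqrt s\,\xi}e^{\sqrt s\,\eta}e^{-\sqrt s\,\xi}e^{-\sqrt s\,\eta}$ shows that $\h_A$ is closed under sums and brackets.

For a smooth path $c(t)$ in $\Conn$, the path $c(t)\cdot g(t)$ is horizontal exactly when
\begin{equation}\label{lift}
g'=-\omega_c(c')\,g.
\end{equation}
This linear equation has a unique solution in $\mathcal{B}$ with $g(0)=1$. The solution stays in $\Gau$, because the coefficient takes values in $\kk_P$ and vanishes on $\bM$.

Given $\alpha,\beta\in H_A$, take the loop
\[
c(t)=A+\epsilon(\cos t-1)\alpha+\epsilon(\sin t)\beta,\qquad 0\le t\le2\pi.
\]
It is contractible in the affine space $\Conn$, so $g(2\pi)\in\Hol(A)$. By \eqref{shift},
\[
d_c^*c'=-[(c-A)\cdot c']=-\epsilon^2(1-\cos t)[\alpha\cdot\beta].
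\]
Since $G_{c(t)}=G_A+O(\epsilon)$ uniformly in $t$, integrating \eqref{lift} gives
\[
g(2\pi)=1+2\pi\epsilon^2G_A[\alpha\cdot\beta]+O(\epsilon^3).
\]
The criterion, with $s=2\pi\epsilon^2$, shows that $G_A[\alpha\cdot\beta]\in\h_A$.
\end{proof}

\begin{theorem}\label{main}
If $P=M\times K$ and $A_0$ is the product connection, then $\Hol(A_0)$ is dense in $\Gau_0$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{generate} and~\ref{holonomy}, the closed subspace $\h_0$ contains $\g^\infty$, so it equals $\g$. The closure of $\Hol(A_0)$ therefore contains $\exp\g$, which generates $\Gau_0$.
\end{proof}

\subsection{Arbitrary Bundles}\label{general}

The proofs of Gryc's two theorems are now complete. Because \eqref{leibniz} and \eqref{cubic} are local, they also give density without any triviality assumption.

\begin{theorem}\label{all}
For any $P$, any smooth $A_0$ and any $A\in\Conn$, the group $\Hol(A)$ is dense in $\Gau_0$.
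\end{theorem}

\begin{proof}
For $U\subset M$ open, let $\g_U$ consist of the elements of $\g$ with compact support in $U$. It suffices to show that each $p\in M$ has a neighborhood $U$ with $\g_U\subset\h_A$, since a partition of unity then gives $\h_A=\g$.

We first choose a convenient connection. If $p\in\bM$, take coordinates $x_1,\dots,x_{n-1}$ on a cube in $\bM$ around $p$, extend them to be constant along normal geodesics, and put $x_n=r$. Trivialize $P$ on this chart by a frame that is $A_0$-parallel along the $x_1$-lines in $\bM$. The pullback of $A_0$ to $\bM$ is then a combination of $dx_2,\dots,dx_{n-1}$. Extend this form independently of $x_n$ and patch it to $A_0$ with a cutoff. We obtain a smooth $A'\in\Conn$ whose connection form, on a smaller coordinate box $U$ around $p$, involves only $dx_2,\dots,dx_{n-1}$. If $p$ is interior, we obtain such an $A'$ by patching in the zero form on an interior chart.

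For $f\in\Neu\cap C_c^\infty(U)$, put $X_f=*(df\wedge dx_2\wedge\dots\wedge dx_{n-1})$. This form is orthogonal to $dx_2,\dots,dx_{n-1}$, so \eqref{shift} gives $X_fa\in H_{A'}$ for $a\in\kk$. Also $B_{A'}=\partial_\nu+2h$ in our frame.

Let $\xi\in\g_U\cap\ker T_{A'}$ be smooth, and write $\Delta_{A'}\xi=\sum_i\psi_i[a_i,b_i]$. Choose $f$ as above and equal to $x_1$ near the support of $\xi$. Then $q=|X_f|^2$ is positive near that support, and $\partial_\nu q=-2hq$ by Lemma~\ref{robin}. Thus $\psi_i/q\in\Neu\cap C_c^\infty(U)$, and \eqref{leibniz} gives $\xi\in\Lc_{A'}$.

Equation \eqref{cubic} holds for $T_{A'}$ by the same computation. Repeat the proof of Lemma~\ref{generate} for a smooth $\xi\in\g_U$, choosing all extensions with compact support in $U$ and replacing $ra_i$ by $r\chi a_i$, where $\chi\in C_c^\infty(U)$ equals $1$ on the support of $\phi$. This gives $\xi\in\Lc_{A'}+[\Lc_{A'},\Lc_{A'}]$. Every element of $\g_U$ is a limit of smooth elements of $\g_U$, so $\g_U\subset\h_{A'}$ by Lemma~\ref{holonomy}.

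Finally, solving \eqref{lift} along the segment from $A$ to $A'$ yields a horizontal path from $A$ to some $A'\cdot g$. Concatenation of paths and equivariance give $\Hol(A)=\Hol(A'\cdot g)=g^{-1}\Hol(A')g$. Conjugation preserves supports, so
\[
\h_A=g^{-1}\h_{A'}\,g\supset g^{-1}\g_U\,g=\g_U. \qedhere
\]
\end{proof}

Thus the boundary always obstructs the linear span of the curvature at one connection, but it never obstructs the density of the holonomy group.

\begin{thebibliography}{99}

\bibitem{AN} J.~An and K.-H.~Neeb, \emph{An implicit function theorem for Banach spaces and some applications}, arXiv:math/0703710.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, de Gruyter, 1994.

\bibitem{Gribov} V.~N.~Gribov, \emph{Quantization of non-Abelian gauge theories}, Nuclear Phys.\ B 139 (1978), 1--19.

\bibitem{Thesis} W.~E.~Gryc, \emph{On the Holonomy of the Coulomb Connection over 3-manifolds with Boundary}, Ph.D.\ thesis, 2006, arXiv:math/0608507.

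\bibitem{Gryc} W.~E.~Gryc, \emph{On the holonomy of the Coulomb connection over manifolds with boundary}, arXiv:math/0610346.

\bibitem{Ma} A.~Marini, \emph{Dirichlet and Neumann boundary value problems for Yang--Mills connections}, Comm.\ Pure Appl.\ Math.\ 45 (1992), 1015--1050.

\bibitem{MV} P.~K.~Mitter and C.~M.~Viallet, \emph{On the bundle of connections and the gauge orbit manifold in Yang--Mills theory}, Comm.\ Math.\ Phys.\ 79 (1981), 457--472.

\bibitem{NR} M.~S.~Narasimhan and T.~R.~Ramadas, \emph{Geometry of $SU(2)$ gauge fields}, Comm.\ Math.\ Phys.\ 67 (1979), 121--136.

\bibitem{Palais} R.~S.~Palais, \emph{Foundations of Global Non-linear Analysis}, Benjamin, 1968.

\bibitem{Singer} I.~M.~Singer, \emph{Some remarks on the Gribov ambiguity}, Comm.\ Math.\ Phys.\ 60 (1978), 7--12.

\end{thebibliography}

\end{document}
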